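\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newtheorem{theorem}{Theorem}

\title{\boldmath Dynamically assisted Sauter-Schwinger effect --
a uniform amplitude to all orders in the weak pulse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Pair creation by a strong electric field $E$ is exponentially enhanced by a fast Sauter pulse of small relative strength $\varepsilon$. This enhancement has been calculated both semiclassically and to first order in $\varepsilon$, with the same leading exponent but different prefactors. We sum all orders in $\varepsilon$ and obtain the amplitude above threshold in terms of two Gamma functions. We prove that the relative error is of order $E/E_{\rm crit}$, uniformly for $\varepsilon$ between zero and a constant independent of $E$. The two earlier results are opposite limits of this formula. At fixed combined Keldysh parameter, the first order is accurate precisely when $\varepsilon\ln(E_{\rm crit}/E)\ll E/E_{\rm crit}$, and the semiclassical result precisely when $\varepsilon\gg E/E_{\rm crit}$. In particular, high orders can dominate even for a Sauter pulse. We also obtain the prefactor of every order, the interference terms in the spectrum, and the number of pairs in the assisted peak.}

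\begin{document}
\maketitle
\flushbottom

\section{Introduction}

A strong electric field $E$ turns vacuum fluctuations into real electron-positron pairs~\cite{Sauter,HE,Schwinger}. The rate of this Sauter-Schwinger effect contains the tunneling factor ($\hbar=c=1$)
\be
P_{e^+e^-}\propto\exp\left\{-\pi\frac{E_{\rm crit}}{E}\right\}\;,\qquad E_{\rm crit}=\frac{m^2}{q}\;.
\ee
The suppression can be reduced by adding a weak and fast pulse~\cite{SGD}, see~\cite{Review} for a review. The standard example of such dynamical assistance is
\be\label{double}
\bm{E}(t)=E\left[\frac{1}{\cosh^2(\omega_{\rm slow}t)}+\frac{\varepsilon}{\cosh^2(\omega_{\rm fast}t)}\right]\bm{e}_z
\ee
with small $\varepsilon$ and small $\gamma_{\rm slow}=m\omega_{\rm slow}/(qE)$. The enhancement sets in when the combined Keldysh parameter $\gamma=m\omega_{\rm fast}/(qE)$ exceeds $\pi/2$.

Two analytical descriptions are available above this threshold. The first treats the total field semiclassically, using complex turning points or worldline instantons~\cite{SGD,Fey,Linder,Prefactor,Taya}. It has difficulties with the prefactor. Fey and Sch\"utzhold~\cite{Fey} pointed out that the adiabatic limit does not commute with $\varepsilon\to0$, and fitted the prefactors to numerical data. Schneider and Sch\"utzhold~\cite{Prefactor} calculated the instanton prefactor and found that it overshoots the numerical result for small $\varepsilon$ and large $\gamma$.

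The second description, due to Torgrimsson, Schneider, Oertel and Sch\"utzhold~\cite{TSOS}, is an expansion in $\varepsilon$. They calculated the first-order amplitude with its prefactor. For Sauter-like pulses they found the same exponential at all higher orders, and inferred that the first order is generally enough. Torgrimsson~\cite{T19} extended the method to higher-order prefactors, which are needed for Gaussian and monochromatic fields, and kept this conclusion for Sauter pulses. The weak pulse is also omitted from the phase in the recent treatment~\cite{Wei}.

Here we derive one formula which contains both descriptions and covers the region between them, and we prove a uniform error estimate for it. The quantity that controls the crossover is
\be\label{kappaIntro}
\kappa=\frac{\varepsilon qE}{\omega_{\rm fast}^2}=\frac{\varepsilon}{\gamma^2}\frac{E_{\rm crit}}{E}\;,
\ee
which need not be small when $\varepsilon$ is small. The reason is that each complex pole of the weak pulse is accompanied by two turning points, and $\kappa$ measures their distance from the pole in units of the local wavelength.

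Turning points close to a pole appear already in early work on above-barrier reflection~\cite{PSU}. Their reduction to the Whittaker equation, and the Gamma functions that come with it, are known in exact WKB analysis~\cite{KKKT,KT}. We combine this idea with a standard device of the Riemann-Hilbert method~\cite{FIKN}, the quotient of two fundamental matrices with equal jumps. All estimates can then be made at a fixed distance from the pole, which is why they are uniform in $\kappa$.

The amplitude and its consequences for a Sauter pulse are presented in section~\ref{Uniform}, and the individual orders in section~\ref{Higher}. The proof occupies sections~\ref{Local} and~\ref{Global}. Section~\ref{DerHigher} derives the higher orders and the total probability, and section~\ref{Concl} contains our conclusions. Appendix~\ref{Check} gives a comparison with an exact solution.

\section{Uniform Approach}\label{Uniform}

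We set $m=1$, write $E$ for $qE$, and use the time variable $s=Et$. For each momentum and spin the Dirac equation reduces to
\be\label{Dirac}
iE\psi'=(\pi_\parallel\sigma_3+m_\perp\sigma_1)\psi\;,\qquad
\pi_\parallel(s)=p_\parallel-\frac{\tanh\gamma_{\rm slow}s}{\gamma_{\rm slow}}-\varepsilon g(s)\;,
\ee
where $m_\perp^2=1+\bm{p}_\perp^2$ and $g'$ is the profile of the weak field. A constant strong field corresponds to $\gamma_{\rm slow}=0$.

We keep $g$ fixed and assume that it is real on the real axis, that it is meromorphic with poles only on the imaginary axis, and that $g'=O(|\re s|^{-2})$ for $|\re s|\ge1$. Its lowest pole in the upper half-plane, $s_*=i/\gamma_*$, is assumed to be simple, with a residue $\varrho$ obeying $\re\varrho\ge0$. This includes the two pulses with poles for which spectra were obtained in~\cite{TSOS},
\be\label{examples}
g=\frac{\tanh\gamma s}{\gamma}\;,\quad\varrho=\frac{1}{\gamma^2}
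\qquad\text{and}\qquad
g=\frac{1}{\gamma\cosh\gamma s}\;,\quad\varrho=-\frac{i}{\gamma^2}\;.
\ee
Both have $\gamma_*=2\gamma/\pi$, and the first is the Sauter pulse.

We define $\pi_0=\sqrt{m_\perp^2+\pi_\parallel^2}$, an angle $\theta$ by $\pi_0e^{i\theta}=\pi_\parallel+im_\perp$, and
\be
K(s)=\int_0^s\ud s'\,\pi_0\;,\qquad
e_+(\theta)=\begin{pmatrix}\cos\frac\theta2\\ \sin\frac\theta2\end{pmatrix},\qquad
e_-(\theta)=\begin{pmatrix}-\sin\frac\theta2\\ \cos\frac\theta2\end{pmatrix}.
\ee
The vectors $e_\pm$ are the instantaneous eigenvectors with energies $\pm\pi_0$. Let $\psi_{\rm in}$ and $\psi_{\rm out}$ be the solutions that approach $e^{iK/E}e_-$ for $s\to-\infty$ and $s\to+\infty$, respectively. The pair-creation amplitude is the final coefficient of $e^{-iK/E}e_+$ in $\psi_{\rm in}$. The determinant of two solutions is constant, so
\be\label{Adef}
\A=\det(\psi_{\rm in},\psi_{\rm out})=\A_0+\varepsilon\A_1+\varepsilon^2\A_2+\dots\;,
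\ee
and $|\A|^2$ is the mean number of pairs per mode. Our $K$ contains the total field. Compared with the convention of~\cite{TSOS}, this changes only the phase of $\A$.

Let $\delta=\varepsilon\varrho$. There are two zeros of $\pi_0$ at a distance $O(\varepsilon)$ from $s_*$, and we denote the one with $\pi_\parallel=-im_\perp$ by $s_1$. Integrating counterclockwise around the pole and both zeros, we define
\be\label{cdef}
c=\cos\vartheta=\frac{i}{2\pi\delta}\oint\ud s\,\pi_0\;,\qquad
\kappa=\frac{\delta}{E}\;,\qquad \nu=i\kappa c\;,\qquad n_\pm=\nu\pm i\kappa\;.
\ee
For the Sauter pulse this $\kappa$ is~\eqref{kappaIntro}. The angle $\vartheta$ is analytic in $\varepsilon$. At $\varepsilon=0$ the residue theorem allows us to take $\vartheta=\theta(s_*)$. We write $c_0$ and $\pi_{0*}$ for the values of $c$ and $\pi_0(s_*)$ at $\varepsilon=0$, and set $\nu_0=i\kappa c_0$. For a constant strong field
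\be
\pi_{0*}=\sqrt{m_\perp^2+\Big(p_\parallel-\frac{i}{\gamma_*}\Big)^2}\;,\qquad
c_0=\frac{p_\parallel-i/\gamma_*}{\pi_{0*}}\;.
\ee
If $m_\perp\gamma_*>1$, then $\im c_0<0$. Together with $\re\varrho\ge0$, this keeps $\arg n_\pm$ away from $\pm\pi$ for small $\varepsilon>0$.

Finally, for $\delta>0$ we define
\be\label{Kstar}
K_*=K(s_1)+\frac{\delta}{2}\sum_\pm(c\pm1)\Big(\ln[i\delta(c\pm1)]-1\Big)\;,
\ee
with a straight path from $0$ to $s_1$ and principal logarithms. We show in section~\ref{Mapping} that $K_*$ extends analytically to a neighborhood of $\varepsilon=0$, and that it equals $K(s_*)$ at $\varepsilon=0$. This defines $K_*$ for every phase of $\delta$. Neither $c$ nor $K_*$ depends on $E$. The contribution of the pole to the amplitude is
\be\label{main}
\boxed{\;\A_*=\frac{2\pi\kappa\sin\vartheta}{\Gamma(1+\nu+i\kappa)\,\Gamma(1+\nu-i\kappa)}\,
E^{-2\nu}\exp\Big\{\frac{2iK_*}{E}\Big\}\;}
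\ee

This contribution competes with that of the ordinary turning point $s_t$, the zero of $\pi_0$ near $p_\parallel+im_\perp$. To compare them we use the values of $\im K$ in the constant field alone,
\be
v_*=\int_0^{1/\gamma_*}\!\ud y\;\re\sqrt{m_\perp^2+(p_\parallel-iy)^2}\;,\qquad v_t=\frac{\pi m_\perp^2}{4}\;.
\ee

\begin{theorem}\label{thm}
Fix a momentum with $m_\perp\gamma_*>1$. There are a neighborhood of this momentum and positive constants $\varepsilon_0$, $\gamma_0$, $E_0$ such that the following holds uniformly in the neighborhood and for $0\le\varepsilon\le\varepsilon_0$, $0\le\gamma_{\rm slow}\le\gamma_0$, $0<E\le E_0$.

(a) If $v_*<v_t$ at the chosen momentum, then
\be\label{thma}
\A=\A_0+\A_*\,[1+O(E)]\;.
\ee
This also holds for complex $\varepsilon$ with $|\kappa|\le\kappa_1$, for some constant $\kappa_1>0$.

(b) If $v_*\ge v_t$ at the chosen momentum, then
\be\label{thmb}
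\A=e^{2iK(s_t)/E}\,[1+O(E)]+\A_*\,[1+O(E)]\;.
\ee
\end{theorem}

Above threshold, $\gamma_*>1$, every momentum is covered. Case (a) contains the assisted peak around $\bm{p}=0$, and case (b) contains the interference region $v_*\approx v_t$. No relation between $\varepsilon$ and $E$ is assumed.

The term of~\eqref{main} linear in $\varepsilon$ is the first-order amplitude of~\cite{TSOS},
\be\label{A1}
\A^{(1)}=2\pi\kappa\,\frac{m_\perp}{\pi_{0*}}\exp\Big\{\frac{2i}{E}K(s_*)\big|_{\varepsilon=0}\Big\}\;.
\ee
The effect of all higher orders is the factor $F=\A_*/\A^{(1)}$. Its size follows directly from~\eqref{main}. The quantities $K_*$ and $c$ differ from their values at $\varepsilon=0$ by $O(\varepsilon)$, and Stirling's formula gives $\ln\Gamma(1+n_\pm)=n_\pm\ln(1+|\kappa|)+O(\kappa)$. Hence
\be\label{lnF}
\ln F=2\nu_0\ln\frac{1}{E+\varepsilon}+O(\kappa)\;,
\ee
uniformly in the range of the theorem.

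\subsection{Sauter Pulse}

For a Sauter pulse we have $\kappa>0$ and $\re n_\pm>0$. Inserting~\eqref{Kstar} into~\eqref{main} and using $n_+n_-=\kappa^2\sin^2\vartheta$, we find
\be\label{Stirling}
\A_*=\Lambda(n_+)\Lambda(n_-)\,e^{2iK(s_1)/E}\;,\qquad
\Lambda(n)=\frac{\sqrt{2\pi n}\;n^ne^{-n}}{\Gamma(1+n)}\;.
\ee
The exponential is the semiclassical amplitude of the total field. Thus $\Lambda(n_+)\Lambda(n_-)$ is the prefactor that had to be fitted in~\cite{Fey}. Binet's formula reads
\be
\ln\Lambda(n)=\frac1\pi\int_0^\infty\ud x\,\frac{n}{n^2+x^2}\ln\big(1-e^{-2\pi x}\big)\;.
\ee
It shows that $|\Lambda(n)|<1$ for $\re n>0$, and that $\Lambda(n_\pm)\to1$ for $\kappa\to\infty$. The semiclassical amplitude is therefore always larger in modulus than $\A_*$, and the two agree only for large $\kappa$. Since $\kappa=\varepsilon/(E\gamma^2)$, this matches the sign and the location of the discrepancy seen in~\cite{Prefactor}.

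The first order errs in the opposite direction. Because $\re\nu_0$ is a positive multiple of $\kappa$, eq.~\eqref{lnF} shows that $\ln|F|$ lies between two positive multiples of $\kappa|\ln(E+\varepsilon)|$ when $E$ and $\varepsilon$ are small. For $E\to0$ at fixed $\gamma$ we conclude that
\be\label{criteria}
\begin{split}
|\A_*/\A^{(1)}|\to1\quad&\Longleftrightarrow\quad \varepsilon|\ln E|/E\to0\;,\\
|\A_*/e^{2iK(s_1)/E}|\to1\quad&\Longleftrightarrow\quad \varepsilon/E\to\infty\;.
\end{split}
\ee
Neither approximation holds in the window $E/|\ln E|\lesssim\varepsilon\lesssim E$. The parameters $E=0.033$, $\gamma=2.2$, $\varepsilon=10^{-3}$ used in~\cite{TSOS} give $\kappa\approx0.006$. They lie on the perturbative side, in accordance with the agreement found there.

Next we take a constant strong field with $\gamma_*>1$ and integrate over a small fixed ball around $\bm{p}=0$. This selects the assisted peak and leaves out the ordinary Schwinger pairs, whose number grows with the duration of the field. If $\varepsilon$ is at least some fixed power of $E$, the result summed over spins is
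\be\label{Ptotal}
\begin{split}
P_{e^+e^-}={}&\frac{\varepsilon^2V_3}{\pi^2\gamma^2}\sqrt{\frac{2\pi}{E}}\;
\frac{\exp\Big\{-\frac2E\Big(\frac{\sqrt{\gamma_*^2-1}}{\gamma_*^2}+\arcsin\frac1{\gamma_*}\Big)\Big\}}
{(\gamma_*^2-1)^{3/4}\arcsin\frac1{\gamma_*}}\\
&\times|F(\bm{p}=0)|^2\,\Big[1+O\big(E+\varepsilon|\ln(E+\varepsilon)|\big)\Big]\;,
\end{split}
\ee
where $V_3$ is the volume. The first line is the result of~\cite{TSOS}. At $\bm{p}=0$ we have $\nu_0=\kappa/\sqrt{\gamma_*^2-1}$, so the additional factor behaves as
\be\label{Fsize}
|F|^2=\exp\left\{\frac{4\varepsilon}{E\gamma^2\sqrt{\gamma_*^2-1}}\Big[\ln\frac1{E+\varepsilon}+O(1)\Big]\right\}\;.
\ee
At any fixed small $\varepsilon$ it grows exponentially for $E\to0$.

\section{Higher orders}\label{Higher}

For $\varepsilon^2|\ln E|\ll E$, which still allows large $\kappa$, the amplitude can be written without reference to the turning points of the total field,
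\be\label{Fexplicit}
F=\frac{e^{2\nu_0L}}{\Gamma(1+\nu_0+i\kappa)\,\Gamma(1+\nu_0-i\kappa)}
\Big[1+O\Big(\varepsilon+\frac{\varepsilon^2|\ln E|}{E}\Big)\Big]\;,
\ee
where
\be\label{Ldef}
L=\ln\frac{2\pi_{0*}}{\gamma_*E}-\int_0^{s_*}\ud s\left[\frac{g(s)}{\varrho c_0}\frac{\pi_\parallel}{\pi_0}-\frac1{s-s_*}\right]_{\varepsilon=0}\;.
\ee
Expanding~\eqref{Fexplicit} gives all orders of~\eqref{Adef} with their prefactors. In case (a), for each fixed $N\ge1$,
\be\label{AN}
\varepsilon^N\A_N=\A^{(1)}B_{N-1}\,[1+O(E)]\;,
\ee
where $B_j$ is the term of degree $j$ in $\kappa$ in
\be\label{gen}
\sum_{j\ge0}B_j=\exp\Big\{2\nu_0\hat L-\sum_{l\ge2}\frac{(-1)^l\zeta_{\rm R}(l)}{l}\big[(\nu_0+i\kappa)^l+(\nu_0-i\kappa)^l\big]\Big\}\;.
\ee
Here $\hat L$ is $L$ plus Euler's constant and $\zeta_{\rm R}$ is the Riemann zeta function. For example,
\be
B_0=1\;,\qquad B_1=2\nu_0\hat L\;,\qquad B_2=2\nu_0^2\hat L^2+\frac{\pi^2}{6}(\kappa^2-\nu_0^2)\;.
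\ee
The logarithm in $B_1$ corresponds to the factor $1/(\omega_1\omega_2)$ in the second-order Fourier integral, eq.~(43) of~\cite{T19}.

Equation~\eqref{AN} proves that all orders $N\ge1$ have the same exponential, as argued in~\cite{TSOS}. However, $B_j\simeq(2\nu_0|\ln E|)^j/j!$, so each additional power of $\varepsilon$ comes with a large factor $|\ln E|/E$. As in~\cite{Plane}, we can measure the dominant order of the probability by a logarithmic derivative. For a Sauter pulse in a constant field, at $\bm{p}=0$, it is
\be\label{Ndom}
N_{\rm dom}=\frac{\partial\ln|\A_*|^2}{\partial\ln\varepsilon}
=2+\frac{4\kappa}{\sqrt{\gamma_*^2-1}}\Big[\ln\frac1{E+\varepsilon}+O(1)\Big]\;.
\ee
At fixed $\varepsilon$ this grows like $1/E$, as does the estimate for a Gaussian pulse in~\cite{TSOS}. The two pulses differ in the coefficient, which is of order $\varepsilon|\ln\varepsilon|$ here and of order $1/|\ln\varepsilon|$ there.

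Higher orders also distinguish the two pulses in~\eqref{examples}, whose first-order amplitudes differ only by a phase. For the second pulse $\nu_0$ is imaginary at $\bm{p}=0$, so the logarithm in~\eqref{lnF} does not enhance the probability at that momentum.

\section{Derivation of the pole contribution}\label{Local}

In this section $\varepsilon$ is complex with $|\varepsilon|\le\varepsilon_0$. The implied constants are independent of $E$, $\varepsilon$, $\gamma_{\rm slow}$ and $\bm{p}$. All paths are chosen for $\varepsilon=\gamma_{\rm slow}=0$ at the given momentum. Afterwards $\varepsilon_0$, $\gamma_0$ and the momentum neighborhood are taken small enough to preserve the strict inequalities along them.

\subsection{WKB estimate}

We call a path ascending or descending if $\im K$ increases or decreases along it. We need the following standard estimate, cf.~\cite{Olver}. A solution that equals $e^{iK/E}e_-$ at the start of a descending path, or $e^{-iK/E}e_+$ at the start of an ascending path, satisfies
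\be\label{WKB}
\psi=e^{iK/E}[e_-+O(E)]\qquad\text{or}\qquad\psi=e^{-iK/E}[e_++O(E)]
\ee
along that path. The constant depends only on bounds for $\theta$ and $\theta'/\pi_0$, and for the integrals of $|\theta'|$ and $|(\theta'/\pi_0)'|$.

To see this in the descending case, insert $\psi=e^{iK/E}(b_+e_++b_-e_-)$ into~\eqref{Dirac}. This gives the Volterra equations
\be\label{Volterra}
b_+(s)=\frac12\int^s\ud s'\,e^{2i[K(s')-K(s)]/E}\,\theta'b_-\;,\qquad
b_-(s)=1-\frac12\int^s\ud s'\,\theta'b_+\;.
\ee
The exponential has modulus at most one, so the iteration converges, also on infinite paths. A partial integration of the first equation gives $\sup|b_+|\le CE(\sup|b_+|+\sup|b_-|)$, and the second gives $\sup|b_--1|\le C\sup|b_+|$. This proves~\eqref{WKB} for small $E$. The ascending case is the same with the signs reversed.

Since $\re\pi_{0*}>0$, steep upward segments near $s_*$ are ascending. We fix a small, thin rhombus $\D$ with vertices $s_*\pm ir$ and $s_*\pm r'$, such that its left and right boundaries both ascend strictly from the bottom vertex to the top vertex. For small $\varepsilon$ the two nearby turning points lie inside $\D$, and $\pi_0$ and $\theta$ are single-valued near $\partial\D$.

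\subsection{Mapping to a model}\label{Mapping}

Let $z=s-s_*$. We look for a number $a$ and a holomorphic function $\zeta(s)$ with $\zeta(s_*)=0$ such that
\be\label{map}
(\zeta^2-2a\zeta+\delta^2)\Big(\frac{z\zeta'}{\zeta}\Big)^2=z^2\pi_0^2\;.
\ee
Both sides are holomorphic and equal $\delta^2$ at $z=0$. Their difference divided by $z$ is therefore an analytic function of $(\zeta',a)$ and the parameters, where $\zeta'$ and the values lie in the Banach space of bounded holomorphic functions on a small disc.

At $\varepsilon=0$ there is the solution $a=0$, $\zeta'=\pi_0$. The linearization around it is
\be
(\dot\zeta',\dot a)\mapsto2z\pi_0\,\dot\zeta'-2\pi_0^2\frac{z}{\zeta}\,\dot a\;.
\ee
This map is invertible: the value at $z=0$ determines $\dot a$, and division by $2z\pi_0$ then determines $\dot\zeta'$. By the implicit function theorem, \eqref{map} has a solution that is analytic in $\varepsilon$ and the other parameters. It is one-to-one on a disc containing $\D$ if $r$ was chosen small. Taking the square root and integrating around $\partial\D$ shows that $a=\delta c$.

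We thus have $\pi_0\,\ud s=\sqrt Q\,\ud\zeta$ with $Q=1-2\delta c/\zeta+\delta^2/\zeta^2$. The energies $\pm\sqrt Q$ are those of the model
\be\label{model}
iE\frac{\ud w}{\ud\zeta}=\Big[\Big(\cos\vartheta-\frac\delta\zeta\Big)\sigma_3+\sin\vartheta\,\sigma_1\Big]w\;.
\ee
Its angle $\theta_{\rm m}$ is given by $\sqrt Q\,e^{i\theta_{\rm m}}=e^{i\vartheta}-\delta/\zeta$. Its action $\xi=\int\ud\zeta\sqrt Q$ is, with $R=\zeta\sqrt Q$,
\be\label{xi}
\begin{split}
\xi&=R+\delta c-\delta c\ln[i(\zeta-\delta c+R)]-\delta\ln\frac{\delta-c\zeta+R}{(1-c)\zeta}\\
&=\zeta-\delta c\ln(2i\zeta)+O(\delta^2/\zeta)\;.
\end{split}
\ee
We take the principal value of $\ln(2i\zeta)$ at the bottom vertex, and continue $K$ and $\xi$ from there along the two sides of $\D$.

The difference $K(s)-\xi(\zeta(s))$ is independent of $s$. Evaluating it at the bottom vertex shows that it is analytic in $\varepsilon$ and equals $K(s_*)$ at $\varepsilon=0$. For $\delta>0$ we can also evaluate it at $s_1$. By~\eqref{map}, $\zeta(s_1)$ is one of the two zeros $\delta e^{\mp i\vartheta}$ of $Q$, and the leading order in $\delta$ selects $\zeta(s_1)=\delta e^{-i\vartheta}$. Since $0<\re\vartheta<\pi$, this is the only zero in the lower half-plane, which is where the image of our path runs. From~\eqref{xi},
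\be
\xi(\delta e^{-i\vartheta})=\delta c-\delta c\ln(\delta\sin\vartheta)-\delta\ln\Big(i\cot\frac\vartheta2\Big)
=\frac\delta2\sum_\pm(c\pm1)\Big(1-\ln[i\delta(c\pm1)]\Big)\;.
\ee
The branches follow by continuity from $\vartheta=\pi/2$, where the path can be taken along the negative imaginary axis. Comparison with~\eqref{Kstar} gives
\be\label{Kxi}
K(s)=K_*+\xi(\zeta(s))\;,
\ee
which also proves that $K_*$ is analytic.

We need one more property of the mapping. The two angles are related by
\be\label{angles}
e^{i(\theta-\theta_{\rm m})}=\frac{\pi_\parallel+im_\perp}{\zeta'\,(e^{i\vartheta}-\delta/\zeta)}\;.
\ee
Inside $\D$, the numerator and the denominator each have one zero, at $s_1$, and one pole, at $s_*$ with residue $-\delta$. The quotient is close to one on $\partial\D$. Hence $\theta-\theta_{\rm m}$ extends holomorphically to $\D$ and vanishes at $s_*$.

\subsection{Solution of the model}

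Let $Z=2i\zeta/E$ and $k=\kappa\sin\vartheta$. With $w=\chi_+e_+(\vartheta)+\chi_-e_-(\vartheta)$, eq.~\eqref{model} becomes
\be
\Big(Z\partial_Z\pm\frac Z2\mp\nu\Big)\chi_\pm=-ik\chi_\mp\;.
\ee
Eliminating $\chi_-$ and using $k^2-\nu^2=\kappa^2$, we find that $Z^{1/2}\chi_+$ solves the Whittaker equation with indices $\nu+\frac12$ and $i\kappa$.

Let $w_+$ be the solution asymptotic to $e^{-i\xi/E}e_+$ for $\zeta\to-i\infty$. Let $w^L$ and $w^R$ be asymptotic to $e^{i\xi/E}e_-$ for $\zeta\to+i\infty$, reached on the left ($\arg Z=-\pi$) and on the right ($\arg Z=\pi$). Their $\chi_+$ components are
\be
\begin{split}
w_+:&\qquad E^\nu Z^{-1/2}\,W_{\nu+\frac12,i\kappa}(Z)\;,\\
w^{L,R}:&\qquad -ik\,E^{-\nu}Z^{-1/2}e^{\pm i\pi(\nu+\frac12)}\,W_{-\nu-\frac12,i\kappa}(e^{\pm i\pi}Z)\;,
\end{split}
\ee
with the upper sign for $L$. The Whittaker functions obey the connection formula~\cite{Olver}
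\be
e^{i\pi\alpha}W_{-\alpha,\beta}(e^{i\pi}Z)-e^{-i\pi\alpha}W_{-\alpha,\beta}(e^{-i\pi}Z)
=\frac{2\pi i\,W_{\alpha,\beta}(Z)}{\Gamma(\frac12+\alpha+\beta)\Gamma(\frac12+\alpha-\beta)}\;.
\ee
Below the pole we therefore have
\be\label{Sdef}
w^L-w^R=S(c)\,w_+\;,\qquad S(c)=\frac{2\pi\kappa\sin\vartheta\,E^{-2\nu}}{\Gamma(1+n_+)\Gamma(1+n_-)}\;.
\ee
Above the pole both $w^L$ and $w^R$ decay, so they are proportional, and their asymptotics give $w^L=e^{2\pi i\nu}w^R$.

\subsection{Comparison with the Dirac equation}

We now define the corresponding solutions of~\eqref{Dirac}. Let $u$ equal $e^{-i\xi/E}e_+$ at the bottom vertex of $\D$. Let $f^L$ and $f^R$ be proportional to $e_-$ at the top vertex, continued into the left and the right half of $\D$, respectively, and normalized by $\det(u,f^{L,R})=1$. By~\eqref{WKB}, the matrices $\Psi^{L,R}=(u,f^{L,R})$ satisfy
\be\label{PsiWKB}
\Psi^{L,R}=\big[(e_+(\theta),e_-(\theta))+O(E)\big]\,e^{-i\xi\sigma_3/E}
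\ee
on their respective halves of $\partial\D$. They share their first column below the pole, and their second columns are proportional above it. Hence
\be\label{jumps}
\Psi^L=\Psi^R\begin{pmatrix}1&\hat S\\0&1\end{pmatrix}\quad\text{below }s_*\;,\qquad
\Psi^L=\Psi^R\begin{pmatrix}\lambda^{-1}&0\\ \hat T&\lambda\end{pmatrix}\quad\text{above }s_*\;,
\ee
with coefficients that are analytic in $\varepsilon$. We want to find $\hat S=\det(f^L,f^R)$.

First we adjust the model so that it has exactly the same $\lambda$. Evaluating~\eqref{PsiWKB} at the top vertex gives $\ln(\lambda e^{-2\pi i\nu})=O(E)$ for $|\varepsilon|\le\varepsilon_0$. At $\varepsilon=0$ there is no pole, so $\lambda=1$ and the logarithm vanishes. The Schwarz lemma improves the bound to $O(E\varepsilon)$. Consequently
\be\label{ctilde}
\lambda=e^{-2\pi\kappa\tilde c}\qquad\text{with}\qquad\tilde c=c+O(E^2)\;.
\ee
Let $\Phi^{L,R}=(w_+,w^{L,R})$ be the solutions of the model with $\tilde c$ in place of $c$, regarded as functions of $s$. They obey~\eqref{jumps} with the same $\lambda$, with $\tilde S=S(\tilde c)$ in place of $\hat S$, and with some $\tilde T$ in place of $\hat T$.

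The matrices $\Phi^{L,R}$ also obey~\eqref{PsiWKB}, with $\theta_{\rm m}$ in place of $\theta$. This follows by applying~\eqref{WKB} to the model, along vertical rays from $\zeta=\mp i\infty$ to the images of the bottom and top vertices and then along $\partial\D$. The shift from $c$ to $\tilde c$ changes $\xi/E$ and $\theta_{\rm m}$ on $\partial\D$ by at most $O(E)$.

Next we use the monodromy. Both equations have the local exponents $\pm i\kappa$ at the pole, so the trace of the monodromy matrix is $2\cosh2\pi\kappa$ for both. Calculating the trace from~\eqref{jumps} gives
\be\label{trace}
\hat S\hat T=\lambda+\lambda^{-1}-2\cosh2\pi\kappa=\tilde S\tilde T\;.
\ee
Assume for the moment that none of the numbers $2i\kappa$ and $i\kappa(\tilde c\pm1)$ is an integer. At fixed $E$ this excludes a discrete set of $\varepsilon$. Then~\eqref{trace} is nonzero, and we can define $d$ by $d^2=\hat S/\tilde S=\tilde T/\hat T$. With this choice both jumps cancel in
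\be
G=\Psi^{L,R}\begin{pmatrix}d&0\\0&d^{-1}\end{pmatrix}(\Phi^{L,R})^{-1}\;,
\ee
so $G$ is single-valued in $\D\setminus\{s_*\}$.

Since $2i\kappa$ is not an integer, Frobenius' method gives
\be
G=H_1(z)\,z^{i\kappa\sigma_3}Mz^{-i\kappa\sigma_3}H_2(z)^{-1}\;,
\ee
where $M$ is constant and $H_{1,2}$ are holomorphic with $H_{1,2}(0)=1$. The off-diagonal entries of $M$ multiply the multivalued functions $z^{\pm2i\kappa}$, so they must vanish. Thus $G$ is holomorphic in $\D$ and $G(s_*)$ is diagonal. In particular,
\be\label{mean}
\oint_{\partial\D}\frac{\ud s}{2\pi i\,z}\,G_{21}=0\;.
\ee

On $\partial\D$ the exponentials in~\eqref{PsiWKB} cancel from $G$, and we are left with
\be
G_{21}=\frac{d-d^{-1}}{2}\sin\frac{\theta+\theta_{\rm m}}{2}+\frac{d+d^{-1}}{2}\sin\frac{\theta-\theta_{\rm m}}{2}+\big(|d|+|d|^{-1}\big)O(E)\;.
\ee
By the remark after~\eqref{angles}, the second term contributes exactly zero to~\eqref{mean}. The first sine contributes $m_\perp/\pi_{0*}+O(\varepsilon)$, because at $\varepsilon=0$ it is holomorphic in $\D$ and equals $m_\perp/\pi_{0*}$ at $s_*$. This number is bounded away from zero, so $|d^2-1|\le CE(|d|^2+1)$. We conclude that
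\be
\hat S=S(\tilde c)\,[1+O(E)]\;.
\ee
The constant is uniform, so the estimate extends by continuity to the excluded values of $\varepsilon$.

It remains to return from $\tilde c$ to $c$. Choose $\kappa_1$ such that $|\kappa|\le\kappa_1$ implies $|n_\pm|\le\frac12$. For such $\kappa$, and also for all $0<\varepsilon\le\varepsilon_0$, we have $(\Gamma'/\Gamma)(1+n_\pm)=\ln(1+|\kappa|)+O(1)$. Therefore
\be\label{dS}
\frac{\partial\ln S}{\partial c}=O\big(1+|\kappa\ln(E+|\varepsilon|)|\big)=O(1/E)\;.
\ee
Together with~\eqref{ctilde} this gives $S(\tilde c)=S(c)[1+O(E)]$. In both ranges of $\varepsilon$ we have thus shown that
\be\label{localresult}
e^{2iK_*/E}\det(f^L,f^R)=\A_*\,[1+O(E)]\;.
\ee

\section{Derivation of the spectrum}\label{Global}

We now connect the local solutions to $\psi_{\rm in}$ and $\psi_{\rm out}$. We write $s=x+iy$ and $v=\im K$.

\subsection{Choice of contour}

Consider first the region $x\ge X$, $0\le y\le x$, and let $A=\tanh(\gamma_{\rm slow}s)/\gamma_{\rm slow}$. For large $X$ and small $\gamma_{\rm slow}$, $|A|$ is large and $\pi_0=A+O(1)$. Moreover,
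\be
-\frac1{\sinh\pi}\le\tan\arg A=\frac{\sin2\gamma_{\rm slow}y}{\sinh2\gamma_{\rm slow}x}\le1\;,\qquad
\Big|\frac{A'}{A^2}\Big|\le\frac1{x^2}\;.
\ee
The first estimate shows that upward vertical lines and the outward diagonal $y=x$ are ascending. The second, together with our assumption on $g'$ and Cauchy's inequality, shows that $\theta'$ and $(\theta'/\pi_0)'$ are $O(x^{-2})$.

Hence~\eqref{Volterra} defines a solution starting at infinity on the diagonal, and this solution is analytic in $\varepsilon$. We can follow it down the diagonal and then vertically to the real axis, with an error that vanishes for $x\to\infty$. It is therefore $\psi_{\rm out}$. In the same way $\psi_{\rm in}$ starts at infinity on the diagonal $y=-x$. In particular, $\A$ is analytic for $|\varepsilon|\le\varepsilon_0$.

The finite part of the contour is chosen for the constant field, where $\pi_0=\sqrt{m_\perp^2+(s-p_\parallel)^2}$ with a cut running upward from $s_t$. Off the cut, $\partial_yv=\re\pi_0$ is positive and $\partial_xv=\im\pi_0$ has the sign of $x-p_\parallel$. So $v$ increases with $y$ and with $|x-p_\parallel|$. On the cut, $v=v_t$.

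We start from a horizontal segment $y=Y$, $|x|\le X$. In case (a) we choose $1/\gamma_*<Y<m_\perp$ such that $v(p_\parallel+iY)>v_*$. In case (b) we have $p_\parallel\neq0$. There we take $Y=m_\perp+\rho/\sqrt2$ with a small $\rho<|p_\parallel|$, and leave a gap between $s_t+\rho e^{3\pi i/4}$ and $s_t+\rho e^{i\pi/4}$. In both cases $r$ is chosen so that $\D$ lies below the segment.

We then make three modifications. The part of the segment near the imaginary axis is replaced by two steep segments which meet at the top vertex of $\D$, so that all higher poles of $g$ lie above the contour. The remaining horizontal parts are replaced by fine zigzags of steep segments just above them. Finally, the ends are joined vertically to the two diagonals.

On the resulting contour $v$ is strictly monotonic on each segment, and
\be\label{Vbound}
v>V>\min(v_*,v_t)
\ee
for some constant $V$. Each corner can be reached from $s=p_\parallel$ by a strictly ascending path below the contour, consisting of a ray of small slope followed by a vertical line. For the top vertex of $\D$ we go to the bottom vertex and then along either side. These properties concern compact paths which avoid poles and turning points, so they persist under small changes of $\varepsilon$, $\gamma_{\rm slow}$ and $\bm{p}$.

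\subsection{Sum of the contributions}

We work in the simply connected region below the contour, cut from $s_*$ to the top vertex of $\D$. Number the corners from left to right, including the two ends of the gap and counting the top vertex once for each side. Let $f_j$ be the solution that equals $e^{iK/E}e_-$ at the $j$-th corner, $1\le j<J$, and set $f_0=\psi_{\rm in}$ and $f_J=\psi_{\rm out}$.

Let $U$ be the solution that equals $e^{-iK/E}e_+$ at the common starting point of the ascending paths. Evaluating the determinants at the corners with~\eqref{WKB} gives $\det(U,f_j)=1+O(E)$ for all $j$. The normalized solutions $f_j/\det(U,f_j)$ differ from each other by multiples of $U$. Adding up these multiples gives the identity
\be
\frac{\det(f_0,f_J)}{\det(U,f_0)\det(U,f_J)}=\sum_{j=0}^{J-1}\frac{\det(f_j,f_{j+1})}{\det(U,f_j)\det(U,f_{j+1})}\;,
\ee
and hence
\be\label{sum}
\A=\sum_{j=0}^{J-1}\det(f_j,f_{j+1})\,[1+O(E)]\;.
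\ee

There are three kinds of terms in~\eqref{sum}. If the starting points of $f_j$ and $f_{j+1}$ are joined by a segment or a diagonal, then~\eqref{WKB} holds for both solutions at the end where $v$ is smaller. By~\eqref{Vbound}, such a term is $O(e^{-2V/E})$.

The two solutions starting at the top vertex of $\D$ are the constant multiples $e^{iK_*/E}[1+O(E)]f^{L,R}$, by~\eqref{Kxi} and~\eqref{PsiWKB}. According to~\eqref{localresult}, they contribute $\A_*[1+O(E)]$.

In case (b) there is also the pair starting at the two ends of the gap. Near the turning point $K-K(s_t)\simeq\frac23\sqrt{2im_\perp}\,(s-s_t)^{3/2}$. The circular arcs from the two ends to the point $s_t+i\rho$ are therefore descending, and~\eqref{WKB} holds at that point for both solutions. The arcs arrive on opposite sheets of $\pi_0$, so $K_L+K_R=2K(s_t)$. Since $e^{2i\theta}$ has a simple zero at $s_t$, we also have $\theta_R-\theta_L=\pi$. The Dirac equation itself is regular near $s_t$, so the determinant is
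\be
e^{i(K_L+K_R)/E}\Big[\sin\frac{\theta_R-\theta_L}{2}+O(E)\Big]=e^{2iK(s_t)/E}\,[1+O(E)]\;.
\ee
This is the familiar contribution of a simple turning point~\cite{DP,JKP}. In case (b) we have $V>v_t$, so its error term absorbs all terms $O(e^{-2V/E})$ once the parameter ranges are small enough. This proves~\eqref{thmb}.

In case (a) we have obtained
\be\label{almost}
\A=\A_*[1+O(E)]+O(e^{-2V/E})\;,\qquad V>v_*\;.
\ee
Setting $\varepsilon=0$ shows that $\A_0=O(e^{-2V/E})$. For $\varepsilon>0$ with $|\kappa|\ge\kappa_1$, eqs.~\eqref{A1} and~\eqref{lnF} give $|\A_*|\ge e^{-(v_*+V)/E}$ when the parameter ranges are small enough. The last term of~\eqref{almost} and $\A_0$ are then $O(E\A_*)$, and~\eqref{thma} follows.

On the complex disc $|\kappa|\le\kappa_1$, the function $\A_*/\kappa$ is analytic and obeys the same lower bound, because $E^{-2\nu}$ is only a bounded power of $E$. The quotient $(\A-\A_0-\A_*)/(\A_*/\kappa)$ is therefore analytic, vanishes at $\kappa=0$, and is $O(E)$ by~\eqref{almost}. By the Schwarz lemma it is $O(E\kappa)$. This is~\eqref{thma}, and the proof of theorem~\ref{thm} is complete.

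\section{Derivation of higher orders and the total probability}\label{DerHigher}

\subsection{Higher orders}

Differentiating~\eqref{Kxi} with respect to $\varepsilon$ at $\varepsilon=0$, and using the second line of~\eqref{xi}, we find
\be
-\int_0^s\ud s'\,\frac{\pi_\parallel}{\pi_0}\,g=\partial_\varepsilon K_*+\partial_\varepsilon\zeta(s)-\varrho c_0\ln[2i\zeta(s)]\;.
\ee
We now let $s\to s_*$ from below. Then $\partial_\varepsilon\zeta\to0$ and $\zeta\simeq\pi_{0*}z$. With $\int_0^s\ud s'/(s'-s_*)=\ln(i\gamma_*z)$ we obtain
\be
\partial_\varepsilon K_*\big|_{\varepsilon=0}=\varrho c_0\,(L+\ln E)\;,
\ee
where $L$ is given by~\eqref{Ldef}. The remainder of $K_*$ contributes $O(\varepsilon^2/E)$ to the exponent of~\eqref{main}. By~\eqref{dS}, replacing $c$ by $c_0$ changes $\ln S$ by $O(\varepsilon+\varepsilon^2|\ln E|/E)$. This proves~\eqref{Fexplicit}.

The Taylor series of $\ln\Gamma(1+n)$ turns the leading term of~\eqref{Fexplicit} into~\eqref{gen}. On the complex circle $|\kappa|=1/|\ln E|$ this function is bounded, and~\eqref{thma} and~\eqref{Fexplicit} give
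\be
\frac{\A-\A_0}{\A^{(1)}}=\sum_{j\ge0}B_j+O(E)\;.
\ee
By Cauchy's inequality, the error in the term of degree $j$ is $O(E|\kappa\ln E|^j)$. Since $c_0\ne0$, the term $B_j$ itself is of size $|\kappa\ln E|^j$, which proves~\eqref{AN}.

The estimate~\eqref{lnF} also holds in a narrow sector around the positive $\varepsilon$ axis. It may therefore be differentiated with respect to $\ln\varepsilon$, which gives~\eqref{Ndom}.

\subsection{Total probability}

Near $\bm{p}=0$ we are in case (a), and $\A_0/\A_*$ is exponentially small if $\varepsilon$ is at least a power of $E$. Thus
\be
P_{e^+e^-}=2V_3\int\frac{\ud^3p}{(2\pi)^3}\Big|\frac{2\pi\kappa m_\perp}{\pi_{0*}}\Big|^2
\exp\Big\{-\frac{4v_*-2E\ln|F|}{E}\Big\}\,[1+O(E)]\;,
\ee
where
\be
4v_*=\frac{2\sqrt{\gamma_*^2-1}}{\gamma_*^2}+2(1+\bm{p}_\perp^2)\arcsin\frac1{\gamma_*}+\frac{2p_\parallel^2}{\sqrt{\gamma_*^2-1}}+O(|\bm{p}|^4)\;.
\ee
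The function $E\ln F$ is analytic in a fixed complex neighborhood of $\bm{p}=0$, where~\eqref{lnF} continues to hold. It is therefore $O(\varepsilon|\ln(E+\varepsilon)|)$, and so are its momentum derivatives. The reflection $s\to-\bar s$, $p_\parallel\to-p_\parallel$ maps $K(s_1)$ to $-\overline{K(s_1)}$ and $n_\pm$ to $\bar n_\mp$, so $|F|$ is even in $\bm{p}$. The maximum of the exponent thus stays at $\bm{p}=0$, and its Hessian changes by a relative amount $O(\varepsilon|\ln(E+\varepsilon)|)$. Laplace's method now gives~\eqref{Ptotal}.

\section{Conclusions}\label{Concl}

For weak pulses whose vector potential has a simple pole, we have summed the expansion of~\cite{TSOS} to all orders. The result~\eqref{main} has a relative error $O(E)$ from the perturbative regime to the semiclassical one. It supplies the prefactor left open in~\cite{Fey} and gives the criteria~\eqref{criteria} for the validity of both earlier approximations. Although all orders have the same exponential, successive orders differ by a factor of order $\varepsilon|\ln E|/E$. Truncating the series can therefore underestimate the probability by the exponentially large factor~\eqref{Fsize}.

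Our estimates are asymptotic. We have not calculated the constants in them or made a numerical comparison. They are not uniform at the threshold $m_\perp\gamma_*=1$, where for $p_\parallel=0$ the ordinary turning point joins the cluster around the pole and a different model is needed. Gaussian pulses, which have no pole, and Lorentzian pulses, whose vector potential has logarithmic branch points, are outside the class considered here.

The comparison in section~\ref{Local} uses the strong field only in a neighborhood of the pole. For other strong fields, or for trains of weak pulses, the remaining task is thus to find a contour with the properties used in section~\ref{Global}.

\appendix

\section{Comparison with a single Sauter pulse}\label{Check}

As an independent check of the dependence on $\kappa$, we evaluate~\eqref{Stirling} without the strong field, so that $\pi_\parallel=p_\parallel-(\varepsilon/\gamma)\tanh\gamma s$. Now $\pi_0$ has the period $i\pi/\gamma$, and the contour in~\eqref{cdef} can be stretched to the boundary of a period strip. With $\omega=E\gamma$ and the asymptotic energies $\pi_0^{\rm in}$ and $\pi_0^{\rm out}$, this gives
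\be
n_\pm=i(\Delta\pm\kappa)\;,\qquad\Delta=\frac{\pi_0^{\rm in}-\pi_0^{\rm out}}{2\omega}\;,\qquad|\Delta|<\kappa\;.
\ee
Taking residues in the variable $\tanh\gamma s$ gives $4\,\im K(s_1)/E=\pi(\pi_0^{\rm in}+\pi_0^{\rm out})/\omega-2\pi\kappa$. Since $|\Lambda(iy)|^2=1-e^{-2\pi|y|}$ for real $y$, we obtain
\be
|\A_*|^2=4\sinh[\pi(\kappa+\Delta)]\sinh[\pi(\kappa-\Delta)]\,e^{-\pi(\pi_0^{\rm in}+\pi_0^{\rm out})/\omega}\;.
\ee
The exact result is~\cite{NN}
\be
|\A|^2=\frac{\sinh[\pi(\kappa+\Delta)]\sinh[\pi(\kappa-\Delta)]}{\sinh(\pi\pi_0^{\rm in}/\omega)\sinh(\pi\pi_0^{\rm out}/\omega)}\;.
\ee
The two expressions agree for every $\kappa$, up to relative corrections $O(e^{-2\pi/\omega})$.

\end{document}
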